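\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}

\title{Estimation of Hawkes kernels from bin counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d$-variate Hawkes process is observed only through its counts in $n$ bins of fixed width. We prove that the law of the counts determines the baseline intensities and all excitation kernels, for every bin width and without parametric or smoothness assumptions. The tail integral of each kernel is the generalized quantile function of a measure whose moments can be computed from the L\'evy measure of the counts. For compactly supported kernels, a plug-in estimator of the tail integrals converges with rate $\log\log n/\log n$, and positive $s$-smooth kernels are estimated with the $s$-th power of this rate. Both rates are minimax optimal for $d\ge2$. For $d=1$ we prove the lower bound $(\log n)^{-2}$ for the tail integral.
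\end{abstract}

\section{Introduction}

Hawkes processes are the standard model for events which trigger further events, such as infections, neuronal spikes, aftershocks or trades. Their dynamics are encoded in kernels $h_{ij}$, which describe how strongly and with which delay an event of type $i$ excites events of type $j$. In many data sets the event times are not recorded, and only the number of events per day or per week is available. We ask whether the kernels can be recovered nonparametrically from such counts, and how accurately.

We observe the counts in $n$ consecutive bins of width $\Delta$, where $\Delta>0$ is fixed and $n\to\infty$. No relation between $\Delta$ and the time scale of the kernels is assumed. If an event and its offspring fall into the same bin, neither their delays nor their order can be seen. One might therefore expect that the shape of a kernel below the bin width is lost. We will see that it is not.

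For exactly observed event times the nonparametric theory is well developed, see \citet{hansen}, \citet{bacry} and \citet{donnet}. The nonparametric estimators of \citet{kirchner} and \citet{eichler} use bin counts, but their justification requires $\Delta\to0$. For fixed $\Delta$ the literature is parametric. \citet{cheysson} develop a Whittle estimator, for which the parameter has to be identified by the aliased spectral density, and \citet{shlomovich} propose a Monte Carlo EM algorithm. The closest earlier result is due to \citet{zhou}, who prove identifiability from aggregated data under parametric specifications of the kernels. Concerning the causal structure, \citet{achab} fit the integrals of the kernels to integrated cumulants, and \citet{qiao} identify the causal graph in a related discrete-time model. To the best of our knowledge, it has remained open whether a general kernel is identifiable for fixed $\Delta$, even for $d=1$, and no consistent nonparametric estimator is known.

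We prove identifiability for all integrable kernels, all dimensions and all bin widths (Theorem~\ref{thm:ident}). For compactly supported kernels we construct estimators and derive their convergence rates (Theorems~\ref{thm:upper} and~\ref{thm:smooth}). The rates are logarithmic, and they are minimax optimal for $d\ge2$ (Theorem~\ref{thm:lower}). For $d=1$ we show that a logarithmic rate is unavoidable, too, but our upper and lower bounds do not match. The integrals of the kernels, and thus the causal graph, can be estimated with a polynomial rate (Proposition~\ref{prop:rho}).

Our approach is taken from \citet{trabs}, who estimates generalized quantiles of a L\'evy measure from low-frequency data. He differentiates the logarithm of the empirical characteristic function to reach the L\'evy measure, and then inverts its distribution function. This builds on the spectral method of \citet{belomestny} and \citet{neumann}; for lattice laws the first step is the decompounding of \citet{buchmann}. The new observation is that a Hawkes kernel is such a quantile function in disguise. To pass from moments to a measure we use moment fitting and polynomial approximation as in \citet{kong} and \citet{wu}. The rate $\log\log n/\log n$ is familiar from Poisson mixtures, cf.\ \citet{miao}.

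Section~\ref{sec:principle} explains the link between kernels and quantiles and contains the identification result. The estimators are studied in Section~\ref{sec:est} and the lower bounds are stated in Section~\ref{sec:lower}. The proofs are collected in Section~\ref{sec:proofs}.

\section{Kernels as quantiles and estimation principle}\label{sec:principle}

Let $X=(X^1,\dots,X^d)$ be the stationary Hawkes process whose $j$-th component has the conditional intensity
\[
\mu_j+\sum_{i=1}^d\int_{(-\infty,t)}h_{ij}(t-s)X^i(\dd s),\qquad t\in\R .
\]
Throughout, $\mu_j>0$ and the kernels $h_{ij}\ge0$ are integrable on $(0,\infty)$. We write
\[
H_{ij}(t):=\int_t^\infty h_{ij}(s)\dd s,\qquad \rho_{ij}:=H_{ij}(0),\qquad r_i:=\sum_{j}\rho_{ij},\qquad c_i:=\mu_ie^{-r_i},
\]
and we assume that the branching matrix $\rho=(\rho_{ij})$ has spectral radius smaller than one. The bin counts are
\[
Y_k:=X\big(((k-1)\Delta,k\Delta]\big)\in\N_0^d,\qquad k\in\Z.
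\]
We use multi-index notation with $0^0=1$ and $|m|=\sum_im_i$. The unit vectors are denoted by $e_i$.

By \citet{hawkes}, $X$ is a superposition of clusters. Roots of type $i$ arrive according to a Poisson process with rate $\mu_i$. Every point of type $i$ at time $s$ has children of type $j$ at the points of a Poisson process with intensity $h_{ij}(\cdot-s)$. A cluster $\xi$ consists of a root and all its descendants, and $\xi(I)\in\N_0^d$ counts its points in $I$ by type. The clusters are finite and form a Poisson process with a translation invariant intensity measure $\Lambda$. Hence the counts are infinitely divisible. For disjoint bounded intervals $I_1,\dots,I_L$ and $z_1,\dots,z_L\in[0,1]^d$ their L\'evy--Khintchine formula reads
\begin{equation}\label{eq:LK}
\log\E\Big[\prod_{l=1}^Lz_l^{X(I_l)}\Big]=\int\Big(\prod_{l=1}^Lz_l^{\xi(I_l)}-1\Big)\Lambda(\dd\xi).
\end{equation}

Fix $T>0$ and let $\nu_{ij}$ be the image of the Lebesgue measure on $(0,T)$ under $H_{ij}$. It has mass $T$ and is supported in $[0,\rho_{ij}]$. Since $H_{ij}$ is continuous and nonincreasing,
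\begin{equation}\label{eq:quantile}
H_{ij}(\tau)=\sup\big\{y\ge0:\nu_{ij}([y,\infty))\ge\tau\big\},\qquad \tau\in(0,T).
\end{equation}
The right-hand side is the generalized quantile of $\nu_{ij}$ in the sense of \citet{trabs}, with the time lag $\tau$ as its level.

\begin{example}
For $h_{ij}(t)=\rho_{ij}be^{-bt}$ we obtain $\nu_{ij}(\dd y)=(by)^{-1}\dd y$ on $(\rho_{ij}e^{-bT},\rho_{ij})$. As $T\to\infty$, this becomes an infinite L\'evy measure with quantiles $\rho_{ij}e^{-b\tau}$.
\end{example}

To see why $\nu_{ij}$ is visible in the counts, consider a root of type $i$ at an unknown distance $t$ before a bin edge. Its number of children of type $j$ after the edge is Poisson distributed with mean $H_{ij}(t)$. Since $t$ is uniform, we face a Poisson mixture with mixing measure $\nu_{ij}$. Children cannot be told apart from later generations. However, if we count \emph{all} points after the edge, then each child contributes a complete cluster, whose size has a law depending only on $\rho$. This suggests to consider
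\begin{align*}
\alpha_{ij}(l)&:=\Lambda\big(\xi((-\infty,-T])=0,\ \xi((-T,0])=e_i,\ \xi((0,\infty))=le_j\big),&&l\in\N_0,\\
\beta(m)&:=\Lambda\big(\text{the root of $\xi$ lies in }(0,1],\ \xi(\R)=m\big),&&m\in\N_0^d\setminus\{0\}.
\end{align*}
The first of these quantities yields our estimating equation.

\begin{prop}\label{prop:moments}
For all $i,j$ and all integers $p\ge1$ we have
\begin{equation}\label{eq:moments}
w_{ij}(p):=\int y^p\nu_{ij}(\dd y)=\frac{p!}{c_i}\sum_{l=1}^p\alpha_{ij}(l)\,e^{lr_j}\frac{(-l\rho_{jj})^{p-l}}{(p-l)!}.
\end{equation}
\end{prop}

The remaining unknowns in \eqref{eq:moments} are functions of $(\mu,\rho)$. They can be recovered from clusters with at most four points. For $R>1$ and $\bar r\in(0,1)$ define
\[
\mathcal K:=\big\{(\mu,\rho):\mu\in[1/R,R]^d,\ \rho_{ij}\ge0,\ \max\nolimits_ir_i\le\bar r\big\}.
\]

\begin{prop}\label{prop:branching}
The numbers $\beta(m)=\beta_{\mu,\rho}(m)$, $1\le|m|\le4$, depend only on $(\mu,\rho)$ and determine this pair uniquely. Moreover, there is a constant $C$ such that for $(\mu,\rho),(\tilde\mu,\tilde\rho)\in\mathcal K$
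\[
|\mu-\tilde\mu|+|\rho-\tilde\rho|\le C\max_{1\le|m|\le4}|\beta_{\mu,\rho}(m)-\beta_{\tilde\mu,\tilde\rho}(m)|^{1/3}.
\]
\end{prop}

Note that $\beta$ carries no information on the order of the points in a cluster. Nevertheless it distinguishes $\rho_{ij}$ from $\rho_{ji}$. Combining both propositions with \eqref{eq:LK} and \eqref{eq:quantile}, we obtain the first main result.

\begin{theorem}\label{thm:ident}
Let $d\ge1$ and $\Delta>0$. If two Hawkes processes with parameters $(\mu,h)$ and $(\tilde\mu,\tilde h)$ have the same law of $(Y_k)_{k\in\Z}$, then $\mu=\tilde\mu$ and $h_{ij}=\tilde h_{ij}$ almost everywhere for all $i,j$.
\end{theorem}

In particular, every model which is identifiable from exact event times is identifiable from bin counts. The proof is constructive and leads to the following procedure.
\begin{enumerate}
\item Derivatives of the logarithm of an empirical generating function estimate $\alpha_{ij}$ and $\beta$.
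\item Propositions~\ref{prop:branching} and~\ref{prop:moments} turn these into estimators of $(\mu,\rho)$ and of the moments of $\nu_{ij}$.
\item A measure is fitted to the moments, and its generalized quantiles estimate $H_{ij}$.
\end{enumerate}

\section{Observation of bin counts}\label{sec:est}

We observe $Y_1,\dots,Y_n$. For $A>0$ consider the class
\[
\Theta:=\big\{\theta=(\mu,h):(\mu,\rho)\in\mathcal K,\ h_{ij}=0\text{ outside }[0,A]\text{ for all }i,j\big\}.
\]
It contains unbounded and discontinuous kernels. From now on, constants $C$ and the constants hidden in $\lesssim$ depend only on $d,\Delta,A,R,\bar r$ and, where it appears, on the regularity $s$. The $L^1$-norm of a matrix of functions is the sum of the norms of its entries.

Set $K:=\lceil A/\Delta\rceil$ and $T:=K\Delta$. The tuning parameter is the number of moments $M\ge3$, and we suppose $n\ge2(M+3)K$. We use the three windows
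\[
W_0:=(-2T,-T],\qquad W_1:=(-T,0],\qquad W_2:=(0,(M+1)T].
\]
By \eqref{eq:LK} the function $\phi(u,z):=\E[\1_{\{X(W_0)=0\}}u^{X(W_1)}z^{X(W_2)}]$ satisfies
\begin{equation}\label{eq:logphi}
\log\phi(u,z)=-\lambda+\sum_{(m,m')\ne0}\psi(m,m')u^mz^{m'},
\end{equation}
where $\lambda$ is the $\Lambda$-measure of the clusters meeting $W_0\cup W_1\cup W_2$ and
\[
\psi(m,m'):=\Lambda\big(\xi(W_0)=0,\ \xi(W_1)=m,\ \xi(W_2)=m'\big).
\]
The empty window $W_0$ cuts off the past, and $W_2$ is too long to be crossed by a small cluster. Lemma~\ref{lem:windows} below shows that
\begin{equation}\label{eq:alphabeta}
\alpha_{ij}(l)=\psi(e_i,le_j)\quad(l\le M),\qquad \beta(m)=\frac1T\sum_{0\ne m'\le m}\psi(m',m-m')\quad(1\le|m|\le4).
\end{equation}
The empirical counterpart of $\phi$ is
\[
\phi_n(u,z):=\frac1{n-(M+3)K+1}\sum_{k=2K}^{n-(M+1)K}\1_{\{X(W_0+k\Delta)=0\}}u^{X(W_1+k\Delta)}z^{X(W_2+k\Delta)},
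\]
which depends only on $Y_1,\dots,Y_n$. Let $\hat\psi(m,m')$ be the Taylor coefficients of $\log\phi_n$ at the origin, with $\hat\psi:=0$ if $\phi_n(0,0)=0$. Inserting $\hat\psi$ into \eqref{eq:alphabeta} defines $\hat\alpha_{ij}$ and $\hat\beta$. Choosing all minimizers measurably, we set
\[
(\hat\mu,\hat\rho)\in\operatorname*{argmin}_{(\mu,\rho)\in\mathcal K}\ \max_{1\le|m|\le4}|\hat\beta(m)-\beta_{\mu,\rho}(m)|.
\]

\begin{prop}\label{prop:rho}
We have $\sup_{\theta\in\Theta}\E_\theta[|\hat\mu-\mu|+|\hat\rho-\rho|]\le e^{CM}n^{-1/6}$.
\end{prop}

For $M=3$ this gives the rate $n^{-1/6}$, which we do not claim to be optimal. Type $i$ is Granger-causal for type $j$ exactly if $\rho_{ij}>0$, cf.\ \citet{eichler}. Thresholding $\hat\rho$ thus recovers the causal graph as soon as the nonzero entries of $\rho$ are of larger order than $n^{-1/6}$, however short the delays are compared to $\Delta$.

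Let $\hat w_{ij}(p)$ be the right-hand side of \eqref{eq:moments} evaluated at $\hat\alpha_{ij},\hat\mu,\hat\rho$. Among all measures $\nu$ on $[0,1]$ with mass $T$, let $\hat\nu_{ij}$ minimize the convex criterion $\max_{1\le p\le M}|\int y^p\nu(\dd y)-\hat w_{ij}(p)|$. In view of \eqref{eq:quantile} we define
\[
\hat H_{ij}(\tau):=\sup\big\{y\ge0:\hat\nu_{ij}([y,\infty))\ge\tau\big\},\qquad\tau\in(0,T),
\]
and $\hat H_{ij}(\tau):=0$ for $\tau\ge T$. For the rest of this section we take
\begin{equation}\label{eq:M}
M:=3\vee\Big\lfloor\frac1{7\kappa_n}\Big\rfloor\qquad\text{with}\qquad\kappa_n:=\frac{\log\log n}{\log n}.
\end{equation}

\begin{theorem}\label{thm:upper}
For $d\ge1$, $\Delta>0$ and $n\to\infty$ we have $\sup_{\theta\in\Theta}\E_\theta\|\hat H-H\|_{L^1}\lesssim\kappa_n$.
\end{theorem}

For kernels of equal mass this loss is the Wasserstein distance of order one. To estimate the kernel itself we need smoothness. As usual for quantiles, we also need a lower bound on a density. For $s>0$ let $C^s([0,A])$ be the H\"older space of functions whose derivative of order $\lceil s\rceil-1$ is H\"older continuous with exponent $s-\lceil s\rceil+1$. Let $\mathcal H^s$ consist of the zero kernel and of all kernels $f$ supported in $[0,A]$ with
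\[
\|f\|_{C^s([0,A])}\le R,\qquad \inf_{[0,A]}f\ge1/R,\qquad\int f\le1.
\]
Put $\Theta^s:=\{\theta\in\Theta:h_{ij}\in\mathcal H^s\text{ for all }i,j\}$. We now fit the moments within this class. Let $\check h_{ij}$ minimize
\[
\Big|\int f-\hat\rho_{ij}\Big|\vee\max_{1\le p\le M}\Big|\int_0^A\Big(\int_t^Af\Big)^p\dd t-\hat w_{ij}(p)\Big|
\]
over $f\in\mathcal H^s$, and let $\check H_{ij}$ be its tail integral.

\begin{theorem}\label{thm:smooth}
For $d\ge1$, $\Delta,s>0$ and $n\to\infty$ we have
\[
\sup_{\theta\in\Theta^s}\E_\theta\|\check H-H\|_{L^1}\lesssim\kappa_n^{s+1}\qquad\text{and}\qquad\sup_{\theta\in\Theta^s}\E_\theta\|\check h-h\|_{L^1}\lesssim\kappa_n^{s}.
\]
\end{theorem}

The approximation error dominates in both theorems, so that the choice \eqref{eq:M} does not depend on $s$.

\section{Lower bounds}\label{sec:lower}

Our estimators use only clusters of a very special shape. The next result shows that for $d\ge2$ the rates cannot be improved by using the others. The infima extend over all estimators based on $Y_1,\dots,Y_n$.

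\begin{theorem}\label{thm:lower}
Let $\Delta>0$ and $n\to\infty$.
\begin{enumerate}
\item[(i)] If $d\ge2$, then $\inf_{\tilde H}\sup_{\theta\in\Theta}\E_\theta\|\tilde H-H\|_{L^1}\gtrsim\kappa_n$. If moreover $s>0$ and $A<\bar rR$, then
\[
\inf_{\tilde H}\sup_{\theta\in\Theta^s}\E_\theta\|\tilde H-H\|_{L^1}\gtrsim\kappa_n^{s+1}\qquad\text{and}\qquad\inf_{\tilde h}\sup_{\theta\in\Theta^s}\E_\theta\|\tilde h-h\|_{L^1}\gtrsim\kappa_n^{s}.
\]
\item[(ii)] If $d=1$, then $\inf_{\tilde H}\sup_{\theta\in\Theta}\E_\theta\|\tilde H-H\|_{L^1}\gtrsim(\log n)^{-2}$.
\end{enumerate}
\end{theorem}

The condition $A<\bar rR$ only ensures that $\Theta^s$ contains nonzero kernels in a nontrivial way. Binning thus preserves identifiability, but it makes the estimation problem severely ill-posed.

\begin{remark}
For $d\ge2$ the least favorable clusters have a single generation of children. For $d=1$ all generations use the same kernel, and deep clusters may carry additional information. We do not know the exact rate between $(\log n)^{-2}$ and $\kappa_n$ in this case.
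\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:principle}}

Let $g_i(z)$ be the expectation of $z^{\xi(\R)}$ for a cluster whose root has type $i$. It is analytic near the origin with $g_i(0)=0$. Conditioning on the children of the root yields
\begin{equation}\label{eq:g}
g_i(z)=z_i\exp\Big(\sum_k\rho_{ik}g_k(z)-r_i\Big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Consider a root of type $i$ at time $-t$ with $t\in(0,T)$. Its cluster has no further point in $(-\infty,0]$ if and only if the root has no child there. Independently of this event, the root has a Poisson number of children of type $k$ in $(0,\infty)$, with mean $H_{ik}(t)$. All their descendants lie in $(0,\infty)$, too. The expectation of $z^{\xi((0,\infty))}$ on the event is therefore
\[
\exp\Big(-\sum_k\big(\rho_{ik}-H_{ik}(t)\big)+\sum_kH_{ik}(t)\big(g_k(z)-1\big)\Big)=\exp\Big(-r_i+\sum_kH_{ik}(t)g_k(z)\Big).
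\]
Take $z=xe_j$. By \eqref{eq:g} we have $g_k(z)=0$ for $k\ne j$, and $g:=g_j(z)$ solves $x=ge^{r_j-\rho_{jj}g}$. Multiplying by $\mu_i$ and integrating over $t$, we obtain
\[
\sum_{l\ge0}\alpha_{ij}(l)\big(ge^{r_j-\rho_{jj}g}\big)^l=c_i\int e^{gy}\nu_{ij}(\dd y).
\]
Since $x\mapsto g$ is locally invertible at zero, this holds for all small $g$. Comparing the coefficients of $g^p$ gives \eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:branching}]
Put $B_{ij}:=\rho_{ij}e^{-r_j}$ and $\gamma_i:=e^{r_i}g_i$. Then \eqref{eq:g} gives
\[
\gamma_i=z_i\exp\Big(\sum_kB_{ik}\gamma_k\Big),\qquad F(z):=\sum_m\beta(m)z^m=\sum_ic_i\gamma_i(z).
\]
The first equation determines the power series $\gamma_i$ recursively, so $\beta$ depends only on $(\mu,\rho)$.

\emph{Step 1: Recovering $c$ and $B$.} We have $\beta(e_j)=c_j$ and $\beta(2e_j)=c_jB_{jj}$. Let $i\ne j$ and $z=xe_j$. Then $\gamma_k=0$ for $k\ne j$, and $\gamma:=\gamma_j$ satisfies $x=\gamma e^{-B_{jj}\gamma}$. Differentiating with respect to $z_i$ at this point, we find $\partial_i\gamma_k=0$ for $k\notin\{i,j\}$ and
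\[
\partial_i\gamma_i=e^{B_{ij}\gamma},\qquad\partial_i\gamma_j=\gamma\big(B_{ji}\partial_i\gamma_i+B_{jj}\partial_i\gamma_j\big).
\]
With $b:=c_jB_{ji}/c_i-B_{jj}$ it follows that
\begin{align*}
\log\Big(\frac{1-B_{jj}\gamma}{c_i}\,\partial_iF\big(\gamma e^{-B_{jj}\gamma}e_j\big)\Big)&=B_{ij}\gamma+\log(1+b\gamma)\\
&=(B_{ij}+b)\gamma-\frac{b^2}2\gamma^2+\frac{b^3}3\gamma^3+\mathcal O(\gamma^4).
\end{align*}
The first three Taylor coefficients of the left-hand side are polynomials in $B_{jj}$ and in $\beta(e_i+le_j)/c_i$ for $l\le3$. They determine $b^3$ and $B_{ij}+b$, and thus $B_{ij}$. On $\mathcal K$ the $c_i$ are bounded away from zero and all quantities are bounded. Since the real cube root is H\"older continuous with exponent $1/3$, the claimed estimate holds for $(c,B)$ in place of $(\mu,\rho)$.

\emph{Step 2: Recovering $\mu$ and $\rho$.} The row sums satisfy $r_i=\sum_jB_{ij}e^{r_j}$. Consider a second pair $(\tilde\mu,\tilde\rho)$. By convexity $e^{r_j}-e^{\tilde r_j}\le e^{r_j}(r_j-\tilde r_j)$, so that componentwise
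\[
r-\tilde r\le\rho(r-\tilde r)+v,\qquad v_i:=\sum_j|B_{ij}-\tilde B_{ij}|e^{\tilde r_j}.
\]
The matrix $(I-\rho)^{-1}=\sum_k\rho^k$ has nonnegative entries. Hence $r-\tilde r\le(I-\rho)^{-1}v$, and the same holds with the roles exchanged. Therefore $B=\tilde B$ implies $r=\tilde r$, and on $\mathcal K$ we have $|r-\tilde r|\lesssim|B-\tilde B|$. It remains to use $\rho_{ij}=B_{ij}e^{r_j}$ and $\mu_i=c_ie^{r_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ident}]
Call the sequence $(\xi(((k-1)\Delta,k\Delta]))_{k\in\Z}$ the \emph{pattern} of $\xi$. Clusters are finite, so only countably many patterns occur. Fix one of them, with support in $\{-L,\dots,L\}$. By \eqref{eq:LK}, the $\Lambda$-measure of the clusters which agree with it on $\{-L,\dots,L\}$ is a Taylor coefficient of the logarithm of the generating function of $(Y_{-L},\dots,Y_L)$. This measure is finite, and as $L\to\infty$ it decreases to the measure of the pattern. Thus the law of the counts determines the measure of every pattern.

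The root is the earliest point of a cluster. Hence $\Delta\beta(m)$ is the total measure of the patterns with sum $m$ whose first nonzero entry has index $k=1$. For $T\in\Delta\N$, also $\alpha_{ij}(l)$ is a sum of measures of patterns. Proposition~\ref{prop:branching} determines $(\mu,\rho)$, and Proposition~\ref{prop:moments} then determines all moments of $\nu_{ij}$. As $\nu_{ij}$ has mass $T$ and compact support, it is determined by them. By \eqref{eq:quantile} we obtain $H_{ij}$ on $(0,T)$, and $T\in\Delta\N$ was arbitrary.
\end{proof}

\subsection{Error analysis for Section~\ref{sec:est}}

\subsubsection{The empirical L\'evy measure}

\begin{lemma}\label{lem:windows}
The identities \eqref{eq:alphabeta} hold for all $\theta\in\Theta$.
\end{lemma}
\begin{proof}
The delay between a parent and its child is at most $A\le T$, so no ancestral line can jump over a half-open interval of length $T$. A cluster which meets $W_1$ but not $W_0$ therefore has its root in $W_1$. If it has a point to the right of $W_2$, then it meets each of the intervals $(lT,(l+1)T]$, $l=0,\dots,M$, and thus $|\xi(W_2)|>M$. For $m\ne0$ and $|m'|\le M$ we conclude
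\[
\psi(m,m')=\Lambda\big(\text{the root lies in }W_1,\ \xi(W_1)=m,\ \xi((0,\infty))=m'\big).
\]
Both identities follow, the second by translation invariance and $M\ge3$.
\end{proof}

All stochastic errors will be controlled by
\[
\varepsilon_n:=1\wedge\sum_{1\le|m|+|m'|\le M+1}|\hat\psi(m,m')-\psi(m,m')|.
\]

\begin{lemma}\label{lem:eps}
We have $\sup_{\theta\in\Theta}\E_\theta[\varepsilon_n]\le e^{CM}n^{-1/2}$.
\end{lemma}
\begin{proof}
We work with power series in $(u,z)$ modulo terms of total degree larger than $M+1$. The $\ell^1$-norm $\|\cdot\|$ of the coefficients is submultiplicative on this algebra.

The size of a cluster is dominated by the total progeny of a Galton--Watson tree with Poisson$(\bar r)$ offspring. Its second moment is thus bounded uniformly over $\Theta$. In particular, $\lambda\le\E|X(W_0\cup W_1\cup W_2)|\lesssim M$. Since $\sum\psi(m,m')\le\lambda$, formula \eqref{eq:logphi} gives $\|1/\phi\|\le e^{2\lambda}\le e^{CM}$.

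Put $\eta:=(\phi_n-\phi)/\phi$. If $\|\eta\|\le1/2$, then $\phi_n(0,0)>0$ and
\[
\|\log\phi_n-\log\phi\|=\|\log(1+\eta)\|\le2\|\eta\|.
\]
Otherwise $2\|\eta\|>1$. In both cases $\varepsilon_n\le2\|\eta\|\le e^{CM}\|\phi_n-\phi\|$.

Each coefficient $S$ of $\phi_n$ is an average of at least $n/2$ indicators. By stationarity it is unbiased for the corresponding coefficient of $\phi$. The Poincar\'e inequality for Poisson processes \citep[Thm.~18.7]{last} states that
\[
\operatorname{Var}(S)\le\int\E[(D_\xi S)^2]\Lambda(\dd\xi),
\]
where $D_\xi S$ is the change of $S$ caused by adding the cluster $\xi$. Each point of $\xi$ in $I:=(0,n\Delta]$ affects at most $(M+3)K$ of the indicators, so $|D_\xi S|\lesssim M|\xi(I)|/n$. By translation invariance,
\[
\int|\xi(I)|^2\Lambda(\dd\xi)\le\int|\xi(I)|\,|\xi(\R)|\Lambda(\dd\xi)=n\Delta\sum_m|m|^2\beta(m)\lesssim n.
\]
Hence $\operatorname{Var}(S)\lesssim M^2/n$. There are at most $(M+2)^{2d}$ coefficients, which proves the claim.
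\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rho}]
On $\{\varepsilon_n<1\}$ we have $|\hat\beta(m)-\beta(m)|\le\varepsilon_n/T$ for $1\le|m|\le4$. The minimizing property gives $|\beta_{\hat\mu,\hat\rho}(m)-\beta(m)|\le2\varepsilon_n/T$, and Proposition~\ref{prop:branching} yields
\begin{equation}\label{eq:rhoerr}
|\hat\mu-\mu|+|\hat\rho-\rho|\lesssim\varepsilon_n^{1/3}.
\end{equation}
Since $\mathcal K$ is bounded, \eqref{eq:rhoerr} holds on $\{\varepsilon_n=1\}$ as well. We conclude with Lemma~\ref{lem:eps} and Jensen's inequality.
\end{proof}

\subsubsection{From moments to quantiles}

In \eqref{eq:moments} the combinatorial factor satisfies $p!\,l^{p-l}/(p-l)!\le p^p$. The remaining factor is $\alpha_{ij}(l)e^{lr_j}(-\rho_{jj})^{p-l}/c_i$. On the set where $|\alpha_{ij}(l)|\le RT+1$ and $(\mu,\rho)\in\mathcal K$, it is Lipschitz continuous with a constant of order $pe^p$. Together with $\alpha_{ij}(l)\le RT$ and \eqref{eq:rhoerr}, we obtain on $\{\varepsilon_n<1\}$
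\begin{equation}\label{eq:momerr}
|\hat\rho_{ij}-\rho_{ij}|\vee\max_{1\le p\le M}|\hat w_{ij}(p)-w_{ij}(p)|\le\delta_n:=(CM)^M\varepsilon_n^{1/3}.
\end{equation}
The choice \eqref{eq:M} gives $M^M\le n^{1/7}$ for large $n$, as well as $e^{CM}=n^{o(1)}$. By Lemma~\ref{lem:eps}, uniformly over $\Theta$,
\begin{equation}\label{eq:poly}
\E_\theta[\delta_n]\le n^{-1/42+o(1)},\qquad P_\theta(\varepsilon_n=1)\le n^{-1/2+o(1)}.
\end{equation}
All losses are bounded, so the event $\{\varepsilon_n=1\}$ is negligible.

We use two classical facts, cf.\ \citet[Chaps.~4 and~7]{devore}. Let $y_0\le1$ be bounded away from zero. By Jackson's theorem, a function in a ball of $C^a([0,y_0])$ can be approximated uniformly within $CM^{-a}$ by a polynomial of degree less than $M$. Moreover, the absolute values of the coefficients of such a polynomial $Q$ sum to at most $C^M\sup_{[0,y_0]}|Q|$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
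We drop the indices $i,j$. The area between two monotone graphs does not change under inversion. Hence
\[
\|\hat H-H\|_{L^1}=\int_0^1\big|\hat\nu([y,1])-\nu([y,1])\big|\dd y=\int f\,\dd(\hat\nu-\nu),
\]
where $f(0)=0$ and $f'(y)$ is the sign of $\hat\nu([y,1])-\nu([y,1])$. Let $Q$ be a polynomial of degree less than $M$ with $\|f-Q\|_\infty\lesssim1/M$. The measures $\hat\nu$ and $\nu$ have the same mass $T$. On $\{\varepsilon_n<1\}$ their first $M$ moments differ by at most $2\delta_n$, owing to \eqref{eq:momerr} and the definition of $\hat\nu$. Therefore
\[
\|\hat H-H\|_{L^1}\le2T\|f-Q\|_\infty+\Big|\int Q\,\dd(\hat\nu-\nu)\Big|\lesssim M^{-1}+C^M\delta_n.
\]
The assertion follows from \eqref{eq:poly}.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $h,\tilde h\in\mathcal H^s$ have tail integrals $H,\tilde H$ and masses $\rho\le\tilde\rho$. Suppose that $\tilde\rho-\rho\le\delta$ and $|\int H^p-\int\tilde H^p|\le\delta$ for $1\le p\le M$. Then
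\[
\|H-\tilde H\|_{L^1}\lesssim M^{-s-1}+C^M\delta^{1/2}\qquad\text{and}\qquad\|h-\tilde h\|_{L^1}\lesssim M\|H-\tilde H\|_{L^1}+M^{-s}.
\]
\end{lemma}
\begin{proof}
For the first bound we may assume $\delta\le1$. If $h=0$, then $\|\tilde H\|_{L^1}\le A\delta$. Otherwise $\rho\ge A/R$. Let $N$ be the inverse of $H\colon[0,A]\to[0,\rho]$, extended by zero beyond $\rho$, and define $\tilde N$ likewise. Since $h,\tilde h\ge1/R$, the function $D:=N-\tilde N$ lies in a fixed ball of $C^{s+1}([0,\rho])$, and $\tilde N\le R\delta$ on $[\rho,\tilde\rho]$. From $\int H^p=p\int y^{p-1}N(y)\dd y$ we deduce
\[
\Big|\int_0^\rho y^{p-1}D(y)\dd y\Big|\lesssim\delta,\qquad1\le p\le M.
\]
Let $Q$ be the Jackson approximation of $D$. With norms taken on $[0,\rho]$,
\[
\|D\|_{L^2}^2=\int_0^\rho D(D-Q)+\int_0^\rho DQ\lesssim M^{-s-1}\|D\|_{L^2}+C^M\delta.
\]
Thus $\|D\|_{L^2}\lesssim M^{-s-1}+C^M\delta^{1/2}$. The first bound follows because $\|H-\tilde H\|_{L^1}=\|N-\tilde N\|_{L^1}\le\|D\|_{L^2}+R\delta^2$.

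For the second bound, split $[0,A]$ into $M$ intervals $I$ of equal length. On each of them let $P$ be a Taylor polynomial of $f:=H-\tilde H$ of degree $\lceil s\rceil$. Then $|f-P|\lesssim M^{-s-1}$ and $|f'-P'|\lesssim M^{-s}$ on $I$. By scaling, $\|P'\|_{L^1(I)}\lesssim M\|P\|_{L^1(I)}$. Hence $\|f'\|_{L^1(I)}\lesssim M\|f\|_{L^1(I)}+M^{-s-1}$, and we sum over $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
On $\{\varepsilon_n<1\}$, by \eqref{eq:momerr} and the minimizing property, Lemma~\ref{lem:stab} applies to $h_{ij}$ and $\check h_{ij}$ with $\delta=2\delta_n$. By \eqref{eq:poly} the expectation of $C^M\delta_n^{1/2}$ decays polynomially in $n$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:lower}}

In both parts we take $\mu=(1,\dots,1)$ and construct two kernels, indexed by $\pm$, whose counts $(Y_1,\dots,Y_n)$ can be coupled to agree with probability tending to one. By Le Cam's two-point method, the minimax risk is then at least of the order of the distance between the two hypotheses. The letter $M$ now denotes a bound on the size of a cluster.

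\subsubsection{Proof of Theorem~\ref{thm:lower}(i)}

We treat $\Theta$ as the case $s=0$. Put $M:=\lceil2/\kappa_n\rceil$, $q:=\lceil s\rceil+2$ and $\omega:=2qM+2$. Define
\[
v(x):=(1-x^2)^q\sin(\omega\arccos x)\1_{[-1,1]}(x).
\]

\emph{Step 1: Properties of $v$.} With $x=\cos\vartheta$ we have $v=\sin^{2q}\vartheta\,\sin(\omega\vartheta)$ and $\frac{\dd}{\dd x}=-\frac1{\sin\vartheta}\frac{\dd}{\dd\vartheta}$. Each derivative lowers the power of $\sin\vartheta$ by at most two and contributes a factor of order $\omega$. For $l\le q-1$ the derivative $v^{(l)}$ is therefore continuous on $\R$ and bounded by $C\omega^l$. Interpolation gives $\|v\|_{C^{s+1}(\R)}\lesssim\omega^{s+1}$. The oscillations on $[-1/2,1/2]$ show that $\|v\|_{L^1}\gtrsim1$ and $\|v'\|_{L^1}\gtrsim\omega$. Moreover,
\begin{equation}\label{eq:orth}
\int_{-1}^1x^kv(x)^l\dd x=\int_0^\pi\cos^k\vartheta\,\sin^{2ql+1}\vartheta\,\sin^l(\omega\vartheta)\dd\vartheta=0\qquad\text{for odd }l\text{ and }k+l\le M.
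\end{equation}
Indeed, $\sin^l(\omega\vartheta)$ is a sine polynomial with frequencies at least $\omega$. The other two factors form a sine polynomial of degree $k+2ql+1<\omega$.

\emph{Step 2: The hypotheses.} Choose a constant $h_0\in(0,\bar r/A)$, with $h_0\in(1/R,R)$ if $s>0$. Fix an interval $J=[t_0-b,t_0+b]\subset(0,A\wedge\Delta)$ which contains no point of $A+\Delta\Z$. All kernels are set to zero except for $h_{12}$, whose tail integral is
\[
H_\pm(t):=h_0(A-t)_+\pm\delta\,v\Big(\frac{t-t_0}b\Big),\qquad\delta:=\delta_0\,\omega^{-s-1}.
\]
For a small constant $\delta_0>0$, both hypotheses belong to $\Theta$, and to $\Theta^s$ if $s>0$. By Step~1,
\[
\|H_+-H_-\|_{L^1}\gtrsim\kappa_n^{s+1},\qquad\|h_+-h_-\|_{L^1}\gtrsim\kappa_n^s.
\]

\emph{Step 3: The coupling.} Only roots of type $1$ have children, and there are no grandchildren. Let such a root lie at distance $t\in(0,\Delta)$ before the end of its bin. Its numbers of children in this bin and in the following ones are independent Poisson variables with means
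\[
p_0=H_\pm(0)-H_\pm(t),\qquad p_k=H_\pm(t+(k-1)\Delta)-H_\pm(t+k\Delta),\quad k\ge1.
\]
These means sum to $h_0A$, so the numbers $(l_k)$ occur with probability $e^{-h_0A}\prod_kp_k^{l_k}/l_k!$. For $t\notin J$ this probability does not depend on the sign. For $t=t_0+bx\in J$, each $p_k$ is an affine function of $x$ and $\pm\delta v(x)$, by the choice of $J$. If $\sum_kl_k\le M$, the difference of the two probabilities is thus a linear combination of terms $x^kv(x)^l$ with odd $l$ and $k+l\le M$. By \eqref{eq:orth} it integrates to zero over $t$.

Consequently, the patterns with at most $M$ children have the same intensity under both hypotheses, and we can use the same Poisson process for them. Under either hypothesis, the expected number of roots in $(-T,n\Delta]$ with more than $M$ children is at most $(n\Delta+T)/(M+1)!$. This tends to zero by the choice of $M$, and no other clusters affect the observations.\qed

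\subsubsection{Proof of Theorem~\ref{thm:lower}(ii)}

The idea is to concentrate the delays near a value for which only every second generation can be close to a bin edge. The positions of the other generations are then averaged out, and this removes the sign of an oscillation.

Choose $a\le A/2$ such that $\Delta\in2a\N$. Put $M:=\lceil C_1\log n\rceil$ with a large constant $C_1$, and set
\[
\sigma:=\frac a{4M},\qquad\omega:=\frac{2M}\sigma.
\]
Let $G_\sigma$ be the centered normal density with variance $\sigma^2$. Then $\pi_\pm(y):=G_\sigma(y)(1\pm\sin\omega y)$ are probability densities. The kernels
\[
h_\pm(t):=\bar r\,\pi_\pm(t-a)\1_{(0,2a)}(t)
\]
have the same mass and define elements of $\Theta$. Integration by parts gives
\begin{align*}
\|H_+-H_-\|_{L^1}&\ge\Big|\int_0^{2a}\cos(\omega(t-a))(H_+-H_-)(t)\dd t\Big|\\
&=\frac{2\bar r}\omega\int_{-a}^aG_\sigma(y)\sin^2(\omega y)\dd y\gtrsim(\log n)^{-2}.
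\end{align*}

\emph{Step 1: Construction of the clusters.} To each point $u$ of a unit rate Poisson process attach a Galton--Watson tree $\mathcal T$ with Poisson$(\bar r)$ offspring. Its vertices $v$ get positions $y_v$ as follows. The displacement of the root from $u$ has density $G_\sigma$. The displacement of any other vertex from its parent has density $\pi_\pm$, and all displacements are independent. Delete every non-root vertex whose displacement is at least $a$ in modulus, together with its descendants. Place each remaining vertex of generation $k$ at time $y_v+ka$. By the displacement and thinning theorems, the result is the Hawkes process with $\mu=1$ and kernel $h_\pm$.

\emph{Step 2: Only one parity matters.} Fix $u$ and a tree with at most $M$ vertices. Let $E$ be the event that $|y_v-u|<a/2$ for all $v$. Since $\pi_\pm\le2G_\sigma$, a Gaussian tail bound shows under both hypotheses that
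\[
P(E^c)\le2^M\cdot2Me^{-a^2/(8M\sigma^2)}=2M2^Me^{-2M}.
\]
On $E$ no vertex is deleted. The interval $(u-a/2,u+a/2)$ misses at least one of the lattices $2a\Z$ and $a+2a\Z$, and all bin edges belong to $2a\Z$. In the first case the bins of all vertices of even generation are determined by $u$ on $E$. In the second case the same holds for the odd generations. Let $V$ be a parity class of vertices with this property and let $V'$ be the other one. On $E$, the pattern of the cluster is a fixed function of $(y_v)_{v\in V'}$.

\emph{Step 3: Averaging over $V$.} Every edge of the tree has exactly one endpoint in $V$. The density of $(y_v)_{v\in V'}$ is therefore $\prod_{v\in V}I_v^\pm$, multiplied by $G_\sigma(y_{\rm root}-u)$ if the root is in $V'$. Here $I_v^\pm$ is the integral over $y_v$ of all factors of the joint density which involve $y_v$. Let $I_v^0$ be the same integral with $G_\sigma$ in place of $\pi_\pm$, and let $d_v$ be the degree of $v$. Clearly $I_v^\pm\le2^{d_v}I_v^0$.

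The integrand of $I_v^0$ is a product of at most $M$ Gaussian factors. It thus equals $I_v^0$ times a normal density in $y_v$ with variance at least $\sigma^2/M$. Expand the product of the $d_v$ factors $1\pm\sin(\cdot)$ in $I_v^\pm$. Terms with an even number of sines do not depend on the sign. A product of an odd number of sines is a combination of exponentials $e^{\mathrm ik\omega y_v}$ with odd $k$, and the moduli of its coefficients sum to at most one. Since $k\ne0$, we obtain
\[
|I_v^+-I_v^-|\le2\cdot2^{d_v}e^{-\omega^2\sigma^2/(2M)}I_v^0=2\cdot2^{d_v}e^{-2M}I_v^0.
\]
Now we telescope the product over $V$ and use $\sum_{v\in V}d_v\le M$. The expression with all factors $I_v^0$ is a probability density. Hence the two densities of $(y_v)_{v\in V'}$ have $L^1$-distance at most $2M2^Me^{-2M}$.

\emph{Step 4: The coupling.} By Steps~2 and~3, for every $u$ the two patterns can be coupled to agree except with probability
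\[
6M2^Me^{-2M}+P(|\mathcal T|>M).
\]
The size of a subcritical Poisson Galton--Watson tree has an exponential tail, so this probability is $o(1/n)$ if $C_1$ is large enough. With probability tending to one, the patterns thus agree for all $u\in[-n\Delta,2n\Delta]$.

Finally, a cluster stays within distance $|y_{\rm root}-u|+A|\mathcal T|$ of $u$. The expected number of the remaining clusters which meet $(0,n\Delta]$ is therefore at most
\[
2\,\E\big[(|y_{\rm root}-u|+A|\mathcal T|-n\Delta)_+\big],
\]
which tends to zero.\qed

\end{document}
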